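\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\fr}{\mathfrak}
\newcommand{\lec}{\preccurlyeq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Area}{Area}

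\title[Undistorted subgroups of constructible solvable groups]{The undistorted subgroups of constructible solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finitely generated groups embed without distortion in a constructible solvable group, and which do so in one with quadratic Dehn function. Both answers depend only on the isometric actions of finite-index subgroups on the Euclidean plane. For a metabelian group the ambient group can be taken metabelian. This extends the embedding theorem of Cleary and Mart\'inez-P\'erez to its exact range of validity and answers their question.
\end{abstract}

\maketitle

\section{Introduction}

A group is constructible if it is obtained from the trivial group in finitely many steps, each a finite extension, an amalgam or an HNN extension of groups already obtained, along subgroups of the same kind. Constructible groups are finitely presented. Let $\MM$ be the class of finitely generated virtually solvable groups that embed in some $\GL_n(\Q)$. These are exactly the finitely generated virtually solvable groups of finite Pr\"ufer rank which are virtually torsion-free (see \cite{LR}). The class contains the constructible virtually solvable groups \cite{BB}, the polycyclic groups, and the finitely generated metabelian groups of finite Pr\"ufer rank. Baumslag and Bieri \cite{BB} embedded the latter in constructible metabelian groups.

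We ask when such an embedding can be undistorted, and when the ambient group can moreover have quadratic Dehn function (by which we always mean at most quadratic). Arzhantseva and Osin \cite{AO} embedded the solvable Baumslag-Solitar groups without distortion in metabelian groups with at most cubic Dehn function, and Cornulier and Tessera \cite{CT10} lowered the bound to quadratic. The most general result on distortion that we know of is due to Cleary and Mart\'inez-P\'erez \cite{CM}. They consider a finitely generated group $G=Q\ltimes B$ of finite Pr\"ufer rank with $Q$ and $B$ abelian. They assume that some finitely generated subgroup containing $B$ acts semisimply on $B$ and has an element with no eigenvalue of modulus 1 on $B$. They conclude that $G$ is undistorted in a constructible metabelian group, and ask whether that group can be chosen with quadratic Dehn function.

We give necessary and sufficient conditions for both properties throughout $\MM$. As in \cite{CM}, the starting point is an estimate of word lengths. The role of their $\mu$-norm is played by the logarithmic height $h$ of a rational matrix (Section \ref{prelim}). Eigenvalues of modulus 1 contribute a second term.

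\begin{theoremA}\label{mainA}
Let $\Gamma\leq\GL_n(\Q)$ be finitely generated, with connected solvable Zariski closure $\bH=\bU\rtimes\bT$, where $\bU$ is unipotent and $\bT$ is a torus over $\Q$. Let $E\leq\bU(\R)$ be generated by the elements $x$ such that $g^kxg^{-k}\to1$ for some $g\in\Gamma$. Then the action of $\Gamma$ on the nilpotent Lie group $V=\bU(\R)/E=\bH(\R)/E\bT(\R)$ preserves a left-invariant Riemannian distance $d$, and for $g\in\Gamma$,
$$\|g\|_\Gamma\sim h(g)+d(1,g\cdot1).$$
\end{theoremA}

The ideas behind this estimate are known. They are the exponential radical of Guivarc'h \cite{Gu80} and Osin \cite{Osin}, and the realization of groups in $\MM$ as cocompact lattices, for which see \cite[Theorem 1.16]{CT20}. We prove it directly in the form that we need.

The second term turns out to be governed by the Euclidean plane. A {\sl planar image} of $G$ is the image of a homomorphism from a finite-index subgroup of $G$ to the group $\Isom^+(\C)=\C\rtimes S^1$.

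\begin{theoremA}\label{mainB}
For $G\in\MM$ the following are equivalent.
\begin{itemize}
\item[i)] Every planar image of $G$ is polycyclic.
\item[ii)] $G$ embeds without distortion in a constructible virtually solvable group.
\item[iii)] $G$ embeds without distortion in a finitely presented group in $\MM$.
\end{itemize}
If $G$ is solvable (respectively metabelian), the group in ii) can be chosen solvable (respectively metabelian).
\end{theoremA}

\begin{theoremA}\label{mainC}
For $G\in\MM$ the following are equivalent.
\begin{itemize}
\item[i)] Every planar image of $G$ is virtually abelian.
\item[ii)] $G$ embeds without distortion in a constructible virtually solvable group with quadratic Dehn function.
\item[iii)] $G$ embeds without distortion in a finitely presented group in $\MM$ with subexponential Dehn function.
\end{itemize}
If $G$ is solvable (respectively metabelian, polycyclic), the group in ii) can be chosen solvable (respectively metabelian, polycyclic).
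\end{theoremA}

Theorem \ref{mainC} requires a separate construction for nilpotent groups. In class 2 the following result comes from Young's theorem on central powers \cite{Y1}. Young also found nilpotent groups of every class with quadratic Dehn function \cite{Y2}, and our proof uses his scaling method.

\begin{theoremA}\label{mainD}
Every finitely generated nilpotent group embeds without distortion in a finitely generated nilpotent group of the same class with quadratic Dehn function.
\end{theoremA}

For a metabelian group $G$ the conditions can be read off from eigenvalues. A {\sl weight} of $G$ is a homomorphism $\chi:G\to\C^\times$ through which $G$ acts on some line in $G'\otimes\C$. It is {\sl unitary} if $\chi(G)\subseteq S^1$.

\begin{corollaryA}\label{mainE}
Let $G$ be a finitely generated metabelian group of finite Pr\"ufer rank.
\begin{itemize}
\item[i)] $G$ embeds without distortion in a constructible metabelian group if and only if the values of all its unitary weights are algebraic integers.
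\item[ii)] $G$ embeds without distortion in a constructible metabelian group with quadratic Dehn function if and only if the values of all its unitary weights are roots of unity.
\end{itemize}
\end{corollaryA}

No splitting or semisimplicity is assumed here. The groups in the embedding theorem of \cite{CM} have no unitary weights at all, so ii) answers the question of Cleary and Mart\'inez-P\'erez affirmatively.

Both conditions can fail. Let $G_\lambda=\Z[\lambda^{\pm1}]\rtimes\Z$, where the generator acts by multiplication by $\lambda$. For $\lambda=(3+4i)/5$, this group is distorted in every constructible solvable group containing it. For $\lambda$ a non-real root of $x^4-x^3-x^2-x+1$, it is polycyclic, but it is distorted in every group in $\MM$ with subexponential Dehn function that contains it. In both cases the distortion is exponential (Proposition \ref{heredity}). Our obstructions use the finite rank of the ambient group, which leaves the following open.

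\begin{question}{\rm Is either of these two groups an undistorted subgroup of a finitely presented solvable group of infinite rank with polynomially bounded Dehn function?}
\end{question}

\section{Heights and planar images}\label{prelim}

\begin{notation}
For non-negative functions on a set we write $f\lec f'$ if $f\leq Cf'+C$ for some constant $C$, and $f\sim f'$ if $f\lec f'\lec f$. The word length of a finitely generated, or compactly generated, group $G$ is $\|\cdot\|_G$. Every homomorphism $\psi:G\to L$ of finitely generated groups satisfies $\|\psi(g)\|_L\lec\|g\|_G$. An embedding is {\sl undistorted} if the reverse inequality holds too. An inequality $f\lec f'$ between subadditive functions on a group need only be checked on a subgroup of finite index. Commutators are $[x,y]=xyx^{-1}y^{-1}$.

For a place $v$ of $\Q$, with $\Q_\infty=\R$, let $\|\cdot\|_v$ be the operator norm associated to the maximum norm on $\Q_v^n$. Put
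$$h_v(g)=\ln\max\{\|g\|_v,\|g^{-1}\|_v\}\geq0$$
for $g\in\GL_n(\Q_v)$. The {\sl height} of $g\in\GL_n(\Q)$ is $h(g)=\sum_vh_v(g)$. These functions are subadditive. On $\GL_n(\Z[1/m])$ only $\infty$ and the primes dividing $m$ contribute to the sum.
\end{notation}

\subsection{Properties of the height}

\begin{lemma}\label{height}
Let $G\leq\GL_n(\Q)$ be finitely generated and let $K$ be a number field.
\begin{itemize}
\item[i)] Let $\psi:G\to L$ and $\sigma:L\to\GL_n(K)$ be homomorphisms, with $L$ finitely generated and $\sigma\psi$ conjugate to the inclusion. Then $h(g)\lec\|\psi(g)\|_L$.
\item[ii)] If $g\in G$ is unipotent, then $h(g^k)\lec\ln k$ for $k\geq1$.
\item[iii)] If $G$ is triangularizable over $K$ and $\tau:G\to(K^\times)^n$ is the diagonal homomorphism, then $\|\tau(g)\|_{\tau(G)}\lec h(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), extend each of the finitely many relevant absolute values to $K$. Then $h_v\circ\sigma$ is subadditive on $L$, and conjugation changes $h_v$ by a bounded amount. For ii), the entries of $g^{\pm k}$ are polynomials in $k$ with rational coefficients. For iii), the eigenvalues $\lambda$ of the elements $g\in G$ are $\Sigma$-units for a fixed finite set $\Sigma$ of places of $K$. They satisfy $|\ln|\lambda|_w|\leq h(g)$ whenever $|\cdot|_w$ extends one of the usual absolute values of $\Q$. The logarithmic map on $\Sigma$-units has finite kernel and discrete image, and the claim follows.
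\end{proof}

\subsection{Properties of planar images}

\begin{lemma}\label{planar}
Let $W\leq\Isom^+(\C)$ be finitely generated and non-abelian, and let $\chi:W\to S^1$ be the rotation part.
\begin{itemize}
\item[i)] $W$ is polycyclic if and only if $\chi(W)$ consists of algebraic integers.
\item[ii)] $W$ is virtually nilpotent if and only if it is virtually abelian, if and only if $\chi(W)$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
The translations in $W$ form a non-zero subgroup of $\C$ which is stable under multiplication by $\chi(W)$. If it is finitely generated, then $\chi(W)$ consists of algebraic integers. Conversely, in that case the ring $\Z[\chi(W)]$ is finitely generated as an abelian group. The translation parts of the elements of $W$ lie in a finitely generated module over this ring, so $W$ is polycyclic.

If $\chi(W)$ is finite, then $W$ is virtually abelian. Otherwise every finite-index subgroup contains a non-trivial rotation and a non-trivial translation, so it is not nilpotent.
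\end{proof}

\subsection{Finite extensions}
We need the Kaloujnine-Krasner embedding, and a variant of it that preserves the property of being metabelian.

\begin{lemma}\label{induce}
Let $\Gamma$ be a normal subgroup of finite index in $G$, let $F=G/\Gamma$, and let $\psi:\Gamma\to L$ be a homomorphism with $L$ finitely generated.
\begin{itemize}
\item[i)] There is a homomorphism $\Psi:G\to\tilde L=L^F\rtimes F$, injective if $\psi$ is, such that $\|\psi(g)\|_L\lec\|\Psi(g)\|_{\tilde L}$ for $g\in\Gamma$.
\item[ii)] Suppose that $L=M\rtimes\Z^k$ with $M$ abelian, and that the $\Z^k$-component of $\psi$ extends to a homomorphism $\lambda:G\to\Z^k$. Then the same holds with the metabelian group $\tilde L=M^F\rtimes(\Z^k\times F)$, where $\Z^k$ acts diagonally.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coset representatives $r_f$, $f\in F$, with $r_1=1$, and write $\bar g=g\Gamma$. For i) take
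$$\Psi(g)=\Big(\big(\psi(r_f^{-1}g\,r_{\bar g^{-1}f})\big)_{f\in F},\ \bar g\Big).$$
For ii) conjugate this homomorphism by $(\lambda(r_f))_f\in L^F$. The $\Z^k$-component of every coordinate becomes $\lambda(g)$, so the image lies in $M^F\rtimes(\Z^k\times F)$. In both cases the coordinate $f=1$ defines a homomorphism from a finite-index subgroup of $\tilde L$ to $L$, and it sends $\Psi(g)$ to $\psi(g)$ for $g\in\Gamma$.
\end{proof}

\section{The upper bound for word lengths}\label{words}

\begin{notation}\label{setup}
Let $\Gamma$ and $\bH=\bU\rtimes\bT$ be as in Theorem \ref{mainA}, and write $g_T$ for the $\bT$-component of $g$. Choose $m$ with $\Gamma\leq\GL_n(\Z[1/m])$. In this section $p$ ranges over the primes dividing $m$, and $v$ over these primes and $\infty$. Put $\bD=[\bH,\bH]\leq\bU$ and $N=\Gamma\cap\bD$. Since $N$ contains $\Gamma'$, it is Zariski dense in $\bD$. Since $\Gamma/N$ is finitely presented, $N$ is the normal closure in $\Gamma$ of a finite set.

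Let $\fr d_v\subseteq\fr u_v$ be the Lie algebras of $\bD(\Q_v)$ and $\bU(\Q_v)$. A vector $X\in\fr u_v$ is {\sl contracted} if $\Ad(g)^kX\to0$ as $k\to+\infty$ for some $g\in\Gamma$. The convergence is then exponentially fast. Let $\fr e_v$ be the subalgebra generated by the contracted vectors and put $E_v=\exp\fr e_v$, so that $E_\infty=E$. As $\Gamma$ acts trivially on $\fr u_v/\fr d_v$, we have $\fr e_v\subseteq\fr d_v$. The subalgebra $\fr e_v$ is invariant under $\Gamma$, hence under $\bH$, so it is an ideal. By construction, all eigenvalues of elements of $\Gamma$ on $\fr u_v/\fr e_v$ have absolute value 1.

In particular the elements $g_T$, $g\in\Gamma$, act on the Lie algebra of $V=\bU(\R)/E$ as commuting semisimple automorphisms with eigenvalues of modulus 1. They therefore preserve an inner product. Let $d$ be the corresponding left-invariant distance on $V$. The action $g\cdot xE=gxg_T^{-1}E$ of $\Gamma$ is isometric, so $\ell(g)=d(1,g\cdot1)$ is subadditive.
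\end{notation}

\subsection{Reduction to a locally compact group}
Let $N_p$ be the closure of $N$ in $\bD(\Q_p)$ and put $\hat N=\bD(\R)\times\prod_pN_p$. Embed $\Gamma$ diagonally in $\prod_v\bH(\Q_v)$. It normalizes $\hat N$, and $\Gamma\cap\hat N=N$. We give $\hat\Gamma=\Gamma\hat N$ the locally compact group topology in which $\hat N$ is an open subgroup. The formula $h((g_v)_v)=\sum_vh_v(g_v)$ extends $h$ to a continuous subadditive function on $\hat\Gamma$.

\begin{lemma}\label{lattice}
The group $\Gamma$ is discrete and cocompact in $\hat\Gamma$. Moreover $E_p\leq N_p$, and $N_p/E_p$ is compact.
\end{lemma}

\begin{proof}
Discreteness holds because $\Z[1/m]$ is discrete in $\prod_v\Q_v$. For $x\in N$, the matrix $x^k$ is a polynomial in $k$. Let the integer $k$ tend to $1$ in $\Z_p$ for one of our primes and to $0$ for the others. This shows that $N$ is dense in $\prod_pN_p$. Letting $k\neq0$ tend to $0$ for all these primes shows that $x$ has a power in $N_0=N\cap\GL_n(\Z)$. So $N_0$ is Zariski dense in $\bD$, and hence is a cocompact lattice in $\bD(\R)$ \cite[Theorem 2.1]{Ra}. Write $\bD(\R)=N_0C$ with $C$ compact, and let $O=\prod_p(N_p\cap\GL_n(\Z_p))$, a compact open subgroup of $\prod_pN_p$. Then
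$$\hat N=N(\bD(\R)\times O)=N(C\times O),$$
so $\Gamma$ is cocompact.

Take $x_1,\ldots,x_r\in N_0$ whose logarithms form a basis of the Lie algebra of $\bD$. The group $N_p$ contains $x_1^{z_1}\cdots x_r^{z_r}$ for all $z_i\in\Z_p$, so it is open in $\bD(\Q_p)$ by the inverse function theorem. As it is normalized by $\Gamma$, it contains $\exp X$ for every contracted $X$. These elements generate $E_p$ (see the first part of Lemma \ref{contracted} below), so $E_p\leq N_p$.

A bounded set of triangular matrices over a $p$-adic field, with diagonal entries of absolute value 1, generates a bounded group. Indeed, conjugation by a suitable diagonal matrix makes the set integral. Applying this over a finite extension of $\Q_p$, we see that $\Gamma$ acts on $\fr d_p/\fr e_p$ through a bounded group. So the image of $N$ in the unipotent group $\bD(\Q_p)/E_p$ is generated by a bounded set, namely the $\Gamma$-conjugates of finitely many elements. By the same remark this image is bounded. Its closure is $N_p/E_p$.
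\end{proof}

It follows that $\hat\Gamma$ is compactly generated and that $\|g\|_\Gamma\sim\|g\|_{\hat\Gamma}$ for $g\in\Gamma$. For this fact, and for the \v Svarc-Milnor lemma for locally compact groups, see \cite[Section 4.C]{CH}.

\subsection{The upper bound for elements in $E_v$}

\begin{lemma}\label{contracted}
There are contracted vectors $X_1,\ldots,X_s\in\fr u_v$ such that every $y\in E_v$ can be written as $y=\prod_{i=1}^s\exp(z_iX_i)$ with $z_i\in\Q_v$ and $\ln(1+|z_i|_v)\lec h_v(y)$. Consequently $\|y\|_{\hat\Gamma}\lec h(y)$ for $y$ in the closed normal subgroup $R=E\times\prod_pN_p$ of $\hat\Gamma$.
\end{lemma}

\begin{proof}
Let $\fr e^j$ be the lower central series of $\fr e_v$. We prove the first assertion for $y\in\exp\fr e^j$ by downward induction on $j$, using only Notation \ref{setup}. Fix a basis of $\fr e^j/\fr e^{j+1}$ consisting of iterated brackets $[Y_{i1},\ldots,Y_{ij}]$ of contracted vectors. Let $z_i$ be the coordinates of $\log y$ in this basis. As $\log$ is a polynomial map, $\ln(1+|z_i|_v)\lec h_v(y)$. The element
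$$y'=\prod_i[\exp(z_iY_{i1}),\exp Y_{i2},\ldots,\exp Y_{ij}]$$
is a product of the required form, and $h_v(y')\lec h_v(y)$. By the Baker-Campbell-Hausdorff formula $y'^{-1}y\in\exp\fr e^{j+1}$, and we apply the inductive hypothesis to this element.

If $X$ is contracted by $g$, then
$$\exp(zX)=g^{-k}\exp(z\Ad(g)^kX)g^k,$$
and the middle factor lies in a fixed compact set for some $k\lec\ln(1+|z|_v)$. Hence $\|y\|_{\hat\Gamma}\lec h_v(y)$ on $E_v$. The same holds on $N_p$ because $N_p/E_p$ is compact, and therefore on $R$.
\end{proof}

\subsection{The upper bound: final proof}

\begin{theorem}\label{upper}
For $g\in\Gamma$ we have $\|g\|_\Gamma\lec h(g)+\ell(g)$.
\end{theorem}

\begin{proof}
We have $\bH/\bD=\bU/\bD\times\bT$. The first projection gives a homomorphism $a:\Gamma\to\bU(\R)/\bD(\R)\cong\R^r$. Its image is finitely generated, Zariski dense and rational, so it is a lattice. Let $\tau$ be the diagonal homomorphism of Lemma \ref{height} iii). Then $\ker a\cap\ker\tau=N$. Choose a homomorphism $\tau(\Gamma)\to\Z^s$ whose restriction to $\tau(\ker a)$ has finite kernel and cokernel, and let $a':\Gamma\to\Z^s$ be its composite with $\tau$. The map
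$$(a,a'):\Gamma/N\to\R^r\times\R^s$$
has finite kernel, and its image is a lattice. Also $|a'(g)|\lec h(g)$ by Lemma \ref{height} iii).

The group $\Lambda=\hat\Gamma/R$ has the open normal subgroup $\bD(\R)/E$, with quotient $\Gamma/N$. It acts isometrically on $V\times\R^s$, on the first factor through the real component and on the second by the translations $a'$. The subgroup $\bD(\R)/E$ is a closed subgroup of $V$ acting by left translations, with orbit space $\R^r\times\R^s$. On this space $\Gamma/N$ acts properly and cocompactly, through $(a,a')$. So the action of $\Lambda$ is proper and cocompact, and the \v Svarc-Milnor lemma gives
$$\|gR\|_\Lambda\lec\ell(g)+|a'(g)|\lec\ell(g)+h(g).$$
Lifting a geodesic word, we write $g=wy$ with $y\in R$ and $\|w\|_{\hat\Gamma}\lec\ell(g)+h(g)$. Then $h(y)\leq h(w)+h(g)\lec\ell(g)+h(g)$. Lemma \ref{contracted} gives the same bound for $\|y\|_{\hat\Gamma}$, and so for $\|g\|_{\hat\Gamma}\sim\|g\|_\Gamma$.
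\end{proof}

\subsection{Replacing $V$ by a quotient group}

\begin{proposition}\label{quotient}
Let $G\leq\GL_n(\Q)$ be finitely generated and virtually solvable. If all planar images of $G$ are polycyclic (respectively virtually abelian), then there is a virtually polycyclic (respectively virtually nilpotent) quotient $\pi:G\to P$ such that
$$\|g\|_G\lec h(g)+\|\pi(g)\|_P.$$
\end{proposition}

\begin{proof}
Let $\bH$ be the identity component of the Zariski closure of $G$, let $\Gamma=G\cap\bH$, and use Notation \ref{setup}. Let $\bV$ be the complexification of $V$, with Lie algebra $\fr v$. Let $\bar\bT$ be the image of $\bT(\C)$ in the automorphism group of $\bV$, and let $\pi_0:\Gamma\to P_0$ be the map onto the image of $\Gamma$ in $\bV\rtimes\bar\bT$. The action on $V$ factors through $P_0$, so $\ell(g)\lec\|\pi_0(g)\|_{P_0}$.

A semisimple automorphism of $\fr v$ which is trivial on $\fr v/[\fr v,\fr v]$ is trivial. So the character group of $\bar\bT$ is generated by the non-trivial characters $\chi$ occurring in $\fr v/[\fr v,\fr v]$. Each of them gives a surjection $\bH(\C)\to\C\rtimes\C^\times$ with linear part $\chi$. The image of $\Gamma$ is Zariski dense and $|\chi|=1$ on $\Gamma$. Hence it is a planar image of $G$ which is not virtually abelian.

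If all planar images are virtually abelian, there is thus no such $\chi$. Then $\bar\bT=1$ and $P_0$ is nilpotent.

If all planar images are polycyclic, each $\chi(\Gamma)$ is a group of algebraic integers by Lemma \ref{planar}. A faithful triangular representation of $\bV\rtimes\bar\bT$, say of degree $q$, then realizes $P_0$ as a finitely generated triangular group whose diagonal entries are algebraic integers. These entries generate a ring that is finitely generated as a $\Z$-module. Every entry of every element of $P_0$ is a linear combination, over this ring, of products of fewer than $q$ entries of the generators and their inverses. So all entries lie in one finitely generated abelian group. The filtration by superdiagonals now shows that $P_0$ is polycyclic.

Finally let $P$ be the quotient of $G$ by the intersection of the finitely many conjugates of $\ker\pi_0$. The image of $\Gamma$ in $P$ has finite index, embeds in a finite power of $P_0$, and maps onto $P_0$. By Theorem \ref{upper} the required inequality holds on $\Gamma$, and so on $G$.
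\end{proof}

\section{The lower bounds}\label{lower}

\subsection{The lower bound for distortion}

\begin{proposition}\label{heredity}
Let $G\leq L$ be groups in $\MM$. Suppose that all planar images of $L$ are polycyclic (respectively virtually abelian), and that some planar image of $G$ is not. Then there is $g\in G$ with $k\lec\|g^k\|_G$ and $\|g^k\|_L\lec\ln k$ for $k\geq1$.
\end{proposition}

\begin{proof}
Embed $L$ in $\GL_n(\Q)$ and take $\pi:L\to P$ as in Proposition \ref{quotient}. Let $\varphi:G_0\to\Isom^+(\C)$ give the planar image in question. Passing to a smaller subgroup of finite index, we may assume that $G_0'$ is unipotent. The quotient of $G_0$ by $G_0'\cap\ker\pi$ embeds in $G_0/G_0'\times P$, so it is virtually polycyclic (respectively virtually nilpotent). The solvable group $\varphi(G_0)$ is not, using Lemma \ref{planar} ii) in the second case. So there is $g\in G_0'\cap\ker\pi$ with $\varphi(g)\neq1$.

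Since $\varphi(g)$ is a translation and $x\mapsto|\varphi(x)(0)|$ is subadditive, $k\lec\|g^k\|_{G_0}\sim\|g^k\|_G$. On the other hand $\|g^k\|_L\lec h(g^k)\lec\ln k$, by Proposition \ref{quotient} and Lemma \ref{height} ii).
\end{proof}

\subsection{The lower bound for Dehn functions}
Complex conjugation turns a cocycle for a unitary character $\chi$ into one for $\chi^{-1}$. At another place of the field of definition these become two opposite non-zero weights. Opposite weights are the obstruction to finite presentability of Bieri and Strebel \cite{BS}, and the SOL obstruction of Cornulier and Tessera \cite{CT17}. The area estimate below is a variant of their arguments and of Thurston's for SOL.

\begin{proposition}\label{sol}
Let $L\in\MM$ be finitely presented. Then every planar image of $L$ is polycyclic. If some planar image is not virtually abelian, the Dehn function of $L$ is at least exponential.
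\end{proposition}

\begin{proof}
Consider a planar image that is not virtually abelian. Replacing $L$ by a subgroup of finite index, we may assume that $L'$ is nilpotent, of class $s$ say, and that the image comes from an action $g\cdot z=\chi(g)z+\alpha_0(g)$ of $L$. Choose $x\in L'$ with $\alpha_0(x)\neq0$. The group $\alpha_0(L')\leq\C$ has finite rank and is stable under $\chi(L)$. So $K=\Q(\chi(L))$ is a number field. It is stable under complex conjugation, as $\bar\chi=\chi^{-1}$.

Suppose that $t\in L$ and a place $v$ of $K$ satisfy $|\mu|_v>1$, where $\mu=\chi(t)$. We claim that $v$ is archimedean and that the Dehn function is at least exponential. The claim proves the proposition. Indeed, it shows that $\chi(L)$ consists of algebraic integers, so the planar image is polycyclic by Lemma \ref{planar}. Moreover $\chi(L)$ is infinite and finitely generated, so such $t$ and $v$ exist by Kronecker's theorem.

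Compose $\alpha_0$ with a $K$-linear map $\C\to K$ sending $\alpha_0(x)$ to 1, and add a suitable multiple of $\chi-1$. This gives $\alpha:L\to K$ such that, with $\beta=\bar\alpha$,
$$\alpha(gg')=\alpha(g)+\chi(g)\alpha(g'),\qquad\beta(gg')=\beta(g)+\chi(g)^{-1}\beta(g'),$$
$$\alpha(x)=\beta(x)=1,\qquad\alpha(t)=\beta(t)=0.$$
Fix a finite presentation of $L$ with $x$ and $t$ among the generators. Let $w(X,Y)=[X,[X,\ldots,[X,Y]\ldots]]$, with $s$ entries $X$. This word spells a loop $\gamma$ in the square grid of $\R^2$, and $\gamma$ has winding number $\pm1$ around the points of $(0,1)^2$. The word
$$w_k=w(t^kxt^{-k},t^{-k}xt^k)$$
has length $O(k)$ and is trivial in $L$. Along the corresponding loop in the Cayley graph, $\alpha$ and $\beta$ do not change across $t$-edges. The pair $(\mu^{-k}\alpha,\mu^{-k}\beta)$ takes in turn the values
$$(a+b\mu^{-2k},\ b+a\mu^{-2k}),$$
where $(a,b)$ runs through the vertices of $\gamma$.

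Define $f:K_v\to\R$ as follows. If $v$ is archimedean, view $K_v$ inside $\C$ with the usual absolute value, and let $f$ be the real part. Otherwise choose $\varepsilon>0$ and $f$ so that $f$ is constant on balls of radius $\varepsilon$ and fixes the finitely many integers that are coordinates of vertices of $\gamma$. Put
$$\Phi_k(g)=\big(f(\mu^{-k}\alpha(g)),\ f(\mu^{-k}\beta(g))\big)\in\R^2,$$
and extend $\Phi_k$ affinely over the edges of the Cayley graph. The polygons $\Phi_k(w_k)$ converge to $\gamma$. So for large $k$ they have winding number $\pm1$ on $[\frac14,\frac34]^2$. As a 1-cycle, $w_k$ is a signed sum of $\Area(w_k)$ relator loops. Winding numbers are additive, so the convex hulls of the images of these loops cover $[\frac14,\frac34]^2$.

On a relator loop based at $g$, the functions $\mu^{-k}\alpha$ and $\mu^{-k}\beta$ vary by at most
$$C|\mu|_v^{-k}|\chi(g)|_v\quad\text{and}\quad C|\mu|_v^{-k}|\chi(g)|_v^{-1}$$
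respectively, with $C$ independent of $g$ and $k$. If $v$ is non-archimedean and $k$ is large, one of these numbers is less than $\varepsilon$. Then each of the convex hulls lies in a line, which is impossible. So $v$ is archimedean, and each hull lies in a rectangle of area $C^2|\mu|_v^{-2k}$. Therefore $\Area(w_k)\geq|\mu|_v^{2k}/(4C^2)$.
\end{proof}

\section{The upper bound for Dehn functions}\label{targets}

We now build groups with quadratic Dehn function whose word lengths dominate the two terms in Proposition \ref{quotient}.

\subsection{Groups dominating the height}
We use the following case of a theorem of Cornulier and Tessera. In their terms, its hypothesis ensures that no segment joining two weights contains $0$.

\begin{theorem}[{\cite[Theorem D and Section 1.4]{CT17}}]\label{CT}
Let $U_1,\ldots,U_r$ be the groups of points of unipotent algebraic groups over local fields of characteristic zero. Let a finitely generated abelian group $A$ act on each of them by algebraic automorphisms. If for all $i,j$ some element of $A$ contracts both $U_i$ and $U_j$, then $(\prod_iU_i)\rtimes A$ is compactly presented with quadratic Dehn function.
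\end{theorem}

\begin{lemma}\label{arith}
Let $K$ be a number field with at least three archimedean places, let $m\geq1$ and let $\OO=\OO_K[1/m]$. Let $L$ be either
\begin{itemize}
\item[i)] the upper triangular subgroup of $\GL_n(\OO)$, or
\item[ii)] $\OO^n\rtimes(Q\times\OO^\times)$, where $Q$ is a finitely generated abelian group acting $\OO$-linearly and $\OO^\times$ acts by scalars.
\end{itemize}
Then $L$ is constructible and has quadratic Dehn function. If $m=1$, it is polycyclic.
\end{lemma}

\begin{proof}
We have $L=\bW(\OO)\rtimes A$, where $\bW$ is the unitriangular group or a vector group and $A$ is finitely generated abelian. For $s\in\OO^\times$ let $a_s\in A$ be $\mathrm{diag}(s^{n-1},\ldots,s,1)$ in case i) and the scalar $s$ in case ii). It multiplies each coordinate of $\bW$ by a positive power of $s$.

If $m=1$ then $L$ is polycyclic, hence constructible. If $m>1$, the subgroup $\bW(\OO)\rtimes\langle a_m\rangle$ is an ascending HNN extension of the polycyclic group $\bW(\OO_K)$. It is normal with finitely generated abelian quotient, so $L$ is constructible.

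Let $\Sigma$ consist of the archimedean places and the places dividing $m$. Since $\OO$ is a cocompact lattice in $\prod_{w\in\Sigma}K_w$, the group $L$ is a cocompact lattice in $(\prod_{w\in\Sigma}\bW(K_w))\rtimes A$. These two groups therefore have equivalent Dehn functions. As $|\Sigma|\geq3$, Dirichlet's unit theorem provides for any $w,w'\in\Sigma$ an element $s\in\OO^\times$ with $|s|_w<1$ and $|s|_{w'}<1$. Then $a_s$ contracts $\bW(K_w)$ and $\bW(K_{w'})$, and Theorem \ref{CT} applies.
\end{proof}

\begin{proposition}\label{first}
Let $G\in\MM$. There are a faithful rational representation of $G$, with height $h$, and an embedding $\Psi:G\to L$ in a constructible virtually solvable group with quadratic Dehn function, such that $h(g)\lec\|\Psi(g)\|_L$. If $G$ is solvable (respectively polycyclic, metabelian), then $L$ can be chosen so too.
\end{proposition}

\begin{proof}
Embed $G$ in $\GL_n(\Q)$. Some normal subgroup $\Gamma$ of finite index is triangularizable over a number field $K$, which we enlarge to have at least three archimedean places. So $\Gamma$ is conjugate into a group as in Lemma \ref{arith} i). Lemmas \ref{height} i) and \ref{induce} i) give $\Psi$ and $L$, and $L$ is solvable if $G$ is.

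If $G$ is polycyclic, we start from an embedding in $\GL_n(\Z)$, which exists by the Auslander-Swan theorem. The diagonal entries are then units, and a further diagonal conjugation makes the generators of $\Gamma$ integral. So we may take $m=1$, and $L$ is polycyclic.

Now let $G$ be metabelian, and put $Q=G/G'$. Write $I_G$ and $I_{G'}$ for the integral augmentation ideals, and consider the finitely generated $\Q Q$-module $\mathcal A=(I_G/I_{G'}I_G)\otimes\Q$. The map $g\mapsto g-1$ is a cocycle $G\to\mathcal A$, and it induces an embedding of $G'\otimes\Q$ as a submodule \cite[Section VI.6]{HS}. This submodule is finite-dimensional, so its annihilator $\fr a$ has finite codimension in $\Q Q$. By the Artin-Rees lemma it meets $\fr a^k\mathcal A$ trivially for some $k$. The module $M=\mathcal A/\fr a^k\mathcal A$ has finite dimension $n$, and the cocycle defines a homomorphism $G\to M\rtimes Q$ whose kernel is the torsion subgroup of $G'$.

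This kernel has finite rank, and it has finite exponent because $G'$ is a noetherian $\Z Q$-module. So it is finite. As $G$ is residually finite, there are a finite quotient $F$ of $G$ and an integer $m$ such that $G$ embeds in
$$(\Z[1/m]^n\rtimes Q)\times F\ \leq\ L=\big(\OO^n\rtimes(Q\times\OO^\times)\big)\times F,$$
with $\OO$ as in Lemma \ref{arith}. The group $L$ is metabelian and constructible, with quadratic Dehn function. Let $\sigma$ be the sum of its affine representation on $K^{n+1}$ and a faithful rational representation of its quotient $Q\times F$. The restriction of $\sigma$ to $G$ is rational and faithful, and Lemma \ref{height} i) applies.
\end{proof}

\subsection{Two families of nilpotent groups}
A Carnot group is a simply connected nilpotent Lie group whose Lie algebra is graded and generated in degree 1. Its dilation $\delta_s$ multiplies degree $i$ by $s^i$. The next criterion and its proof are due to Young \cite[Theorem 3 and Corollary 4]{Y1}.

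\begin{lemma}\label{young}
Let $\Delta=\langle X\mid\mathcal R\rangle$ be a finite presentation of a lattice in a Carnot group, with $\delta_2(x)=x^2$ for $x\in X$. Suppose that every relator is a commutator $[u,u']$, where each of $u,u'$ is a generator or a product $xy$ of two generators with $[x,y]\in\mathcal R$. Then $\Delta$ has quadratic Dehn function.
\end{lemma}

\begin{proof}
Let $w^{(i)}$ be the word obtained from $w$ by raising each letter to the power $2^i$. For a relator $r$ we have $\Area(r^{(i)})\leq5\cdot4^i$. So $\Area(w^{(i)})\leq5\cdot4^i\Area(w)$ for every null-homotopic word $w$.

Consider a loop with vertices $g_0=1,g_1,\ldots,g_{2^k}=1$, repetitions allowed. The Carnot-Carath\'eodory metric is proper, left-invariant and doubled by $\delta_2$. For $0\leq i\leq k$ and $0\leq j\leq2^{k-i}$, choose $p_{i,j}\in\delta_2^i(\Delta)$ within distance $C2^i$ of $g_{j2^i}$, with $p_{0,j}=g_j$ and $p_{i,0}=p_{i,2^{k-i}}=1$. Join $p_{i,j}$ to $p_{i,j+1}$, and $p_{i,2j}$ to $p_{i+1,j}$, by words $u^{(i)}$ with $u$ of bounded length. Here we use the given loop at level $0$, and otherwise the empty word between equal points. The loop at level $k$ is trivial. Levels $i$ and $i+1$ differ by $2^{k-i-1}$ pentagons, each labelled $u^{(i)}$ with $u$ null-homotopic of bounded length. The total area is $O(\sum_{i<k}2^{k-i}4^i)=O(4^k)$.
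\end{proof}

\begin{notation}\label{families}
Let $c\geq1$ and $r\geq2$. Take an index set divided into levels $0,\ldots,c$, each of size $r$, and write $i<j$ if the level of $i$ is smaller than that of $j$. Let $U(c,r)$ be the group of integer block unitriangular matrices generated by the elementary matrices $e_{ij}$, $i<j$. The {\sl degree} of $e_{ij}$ is the difference of the levels. By the usual normal form, defining relations are
\begin{equation}\label{relU}
[e_{ij},e_{jk}]=e_{ik},\qquad[e_{ij},e_{kl}]=1\quad(j\neq k,\ l\neq i).
\end{equation}

Let $c,r\geq1$ and $k\geq2c$. Let $M$ be the group of polynomials in $y_1,\ldots,y_k$, with coefficients in $\Z^r$, of total degree less than $c$ and degree at most 1 in each variable. Put $J(c,k,r)=M\rtimes\Z^k$, where the generator $t_i$ acts by $y_i\mapsto y_i+1$. This is a multi-affine, vector-valued variant of the jet groups studied in \cite{Y2}. For $A\subseteq\{1,\ldots,k\}$ with $|A|<c$, let $z_{A,a}\in M$ be the monomial $\prod_{i\in A}y_i$ in the $a$-th coordinate. We give it degree $c-|A|$, and give $t_i$ degree 1. Defining relations are
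\begin{equation}\label{relJ}
[t_i,z_{A\cup i,a}]=z_{A,a},\quad[t_i,z_{A,a}]=1\quad(i\notin A),\qquad[t_i,t_j]=[z_{A,a},z_{B,b}]=1.
\end{equation}

Both groups have class at most $c$. With real coefficients they become Carnot groups, graded by these degrees, in which the integer points form a lattice.
\end{notation}

\begin{proposition}\label{quadratic}
The groups $U(c,r)$ and $J(c,k,r)$ have quadratic Dehn function.
\end{proposition}

\begin{proof}
Let $\Delta$ be one of them and $X$ its set of generators of degree 1. Let $\mathcal R$ consist of all the words $[u,u']$ that are trivial in $\Delta$, where each of $u,u'$ is an element of $X$ or a product of two commuting elements of $X$. Put $\tilde\Delta=\langle X\mid\mathcal R\rangle$. By Lemma \ref{young} it suffices to show that $\tilde\Delta\to\Delta$ is an isomorphism. For this we lift the remaining generators to $\tilde\Delta$ so that (\ref{relU}) or (\ref{relJ}) holds.

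In any group in which $x$ and $y$ both commute with $x'$ and $y'$, we have $[xy',yx']=[x,y][x',y']^{-1}$; this identity is used in the same way in \cite{Y1}. It gives:
\begin{itemize}
\item[$(*)$] if $x,y\in X$ commute in $\Delta$ with $x',y'\in X$, and $[x,y]=[x',y']$ in $\Delta$, then $[x,y]=[x',y']$ in $\tilde\Delta$.
\end{itemize}
Let $2\leq n\leq c$. Assume that the generators of degree less than $n$ have been lifted so that the first relation in (\ref{relU}) or (\ref{relJ}) holds among them. We show that the commutation relations hold among them too, and then we lift the generators of degree $n$. A last application of the first step, with $n=c+1$, completes the proof.

\smallskip
\noindent{\sl The case $\Delta=U(c,r)$.} We prove $[e_{ij},e_{kl}]=1$, for $j\neq k$ and $l\neq i$, by induction on the sum of the degrees. If both degrees are 1 it is a relator. Otherwise, by symmetry, $e_{kl}$ has degree at least 2. Since $r\geq2$ and $i,j$ lie in different levels, there is $q\notin\{i,j\}$ with $k<q<l$. By induction $e_{ij}$ commutes with $e_{kq}$ and $e_{ql}$, hence with $e_{kl}=[e_{kq},e_{ql}]$.

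To lift $e_{il}$ of degree $n$ we must show that $[e_{ij},e_{jl}]$ is independent of $j$. For $n=2$ this is $(*)$. For $n\geq3$ take $i<j<k<l$. Using the relations already known and the identity $[ab,z]=a[b,z]a^{-1}[a,z]$, we get
$$e_{ij}e_{jl}e_{ij}^{-1}=e_{ij}[e_{jk},e_{kl}]e_{ij}^{-1}=[e_{ik}e_{jk},e_{kl}]=e_{jl}[e_{ik},e_{kl}].$$
As $e_{jl}$ commutes with $e_{ik}$ and $e_{kl}$, it follows that $[e_{ij},e_{jl}]=[e_{ik},e_{kl}]$. So intermediate indices in different levels give the same commutator. There are at least two intermediate levels, so all intermediate indices do.

\smallskip
\noindent{\sl The case $\Delta=J(c,k,r)$.} The commutation relations between elements of degree 1 are relators. Let $z_{A,a}$ have degree at least 2. For $i\notin A$, write $z_{A,a}=[t_j,z_{A\cup j,a}]$ with $j\notin A\cup i$. Induction on the degree shows that $t_i$ commutes with $z_{A,a}$. Given $z_{B,b}$, choose instead $j\notin A\cup B$, which is possible as $k\geq2c$. Then $z_{B,b}$ commutes with $t_j$, and with $z_{A\cup j,a}$ by induction on the sum of the degrees. So it commutes with $z_{A,a}$.

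Fix $a$ and drop it from the notation. To lift $z_A$ of degree $n$ we must show that $[t_i,z_{A\cup i}]$ is independent of $i\notin A$. For $n=2$ this is $(*)$. For $n\geq3$ take distinct $i,j\notin A$ and put $z=z_{A\cup\{i,j\}}$. Then
$$t_it_jzt_j^{-1}t_i^{-1}=t_i(z_{A\cup i}z)t_i^{-1}=[t_i,z_{A\cup i}]\,z_{A\cup i}\,z_{A\cup j}\,z.$$
The left side is symmetric in $i$ and $j$, and so is the product of the last three factors. Hence $[t_i,z_{A\cup i}]=[t_j,z_{A\cup j}]$.
\end{proof}

\subsection{Groups dominating a virtually nilpotent group}

\begin{proposition}\label{second}
Let $P$ be finitely generated and virtually nilpotent. There is a homomorphism $\Psi:P\to L$ to a finitely generated virtually nilpotent group with quadratic Dehn function, such that $\|g\|_P\lec\|\Psi(g)\|_L$. If $P$ is solvable (respectively metabelian, nilpotent of class at most $c$), then $L$ can be chosen so too.
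\end{proposition}

\begin{proof}
Let $N$ be the Fitting subgroup of $P$, of class $c$, and let $F=P/N$. Let $\fr n$ be the rational Malcev Lie algebra of $N$, with lower central series $\fr n^1\supseteq\fr n^2\supseteq\cdots$. We may assume that $\fr n\neq0$. Guivarc'h's estimate \cite{Gu73} says that, for any choice of norms,
\begin{equation}\label{guiv}
\|x\|_N\sim\max_{1\leq j\leq c}\big|\log x\bmod\fr n^{j+1}\big|^{1/j}.
\end{equation}
Suppose that for each $j\leq c$ we have a group $\Delta_j$ of the form $U(j,r)$ or $J(j,k,r)$, and a homomorphism $\theta_j$ with kernel $\fr n^{j+1}$ from $\fr n$ to the rational Lie algebra of $\Delta_j$. For a sufficiently divisible integer $m$, the homomorphism $\psi_j=\delta_m\circ\exp\circ\,\theta_j\circ\log$ maps the generators of $N$, and so all of $N$, into $\Delta_j$. Since $\Delta_j$ has class at most $j$, estimate (\ref{guiv}) for $\Delta_j$ gives $|\log\psi_j(x)|^{1/j}\lec\|\psi_j(x)\|_{\Delta_j}$. Estimate (\ref{guiv}) for $N$ then gives
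\begin{equation}\label{dominate}
\|x\|_N\lec\sum_{j=1}^c\|\psi_j(x)\|_{\Delta_j}.
\end{equation}

To construct $\theta_j$ we use Birkhoff's representation. Let $\mathcal U$ be the enveloping algebra of $\fr n$ and $I$ its augmentation ideal. Choose an ordered basis of $\fr n$ containing a basis of each $\fr n^j$, and give weight $j$ to the basis vectors in $\fr n^j\smallsetminus\fr n^{j+1}$. The ordered monomials form a basis of $\mathcal U$. Reordering a product never lowers its weight, so $I^j$ is spanned by the ordered monomials of weight at least $j$. In particular $\fr n\cap I^{j+1}=\fr n^{j+1}$.

The action of $\fr n$ on $\mathcal U/I^{j+1}$ by left multiplication thus has kernel $\fr n^{j+1}$. It is strictly block triangular for the filtration by powers of $I$, with $j+1$ blocks. Adding trivial summands, we give all the blocks the same size $r\geq2$. This defines $\theta_j$ with $\Delta_j=U(j,r)$. Now apply Lemma \ref{induce} i) to $(\psi_j)_j:N\to\prod_j\Delta_j$. By (\ref{dominate}) and Proposition \ref{quadratic}, this proves everything except the metabelian case.

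Let $P$ be metabelian, so that $N'\leq P'\leq N$. The ideal $\fr b\subseteq\fr n$ corresponding to $P'$ is abelian and contains $\fr n^2$. Choose the ordered basis above so that it begins with a basis of $\fr b$. As $\fr b$ is abelian, the ideal $\fr bI$ of $\mathcal U$ is spanned by the ordered monomials of length at least 2 whose first letter is in $\fr b$. Hence $\fr n\cap(\fr bI+I^{j+1})=\fr n^{j+1}$. The space $\mathcal A_j=I/(\fr bI+I^{j+1})$ is a left module for the abelian Lie algebra $\fr n/\fr b$, and
$$\fr n\to\mathcal A_j\rtimes\fr n/\fr b,\qquad X\mapsto(X+\fr bI+I^{j+1},\ X+\fr b)$$
is a homomorphism with kernel $\fr n^{j+1}$.

We embed its target in the rational Lie algebra of a group $J(j,k,r)$. The latter is $(M\otimes\Q)\rtimes\Q^k$, where $\Q^k$ acts by partial derivatives. Let $\xi_1,\ldots,\xi_e$ be a basis of $\fr n/\fr b$. The map $a\mapsto\exp(\sum_iy_i\xi_i)a$ embeds $\mathcal A_j$ in the space of $\mathcal A_j$-valued polynomials of degree less than $j$, and it turns $\xi_i$ into $\partial/\partial y_i$. Next we polarize. Take new variables $y_{i,1},\ldots,y_{i,2j}$ for each $i$, let $\sigma_q$ be the $q$-th elementary symmetric polynomial, and apply the linear map
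$$\prod_iy_i^{q_i}\longmapsto\prod_i\binom{2j}{q_i}^{-1}\sigma_{q_i}(y_{i,1},\ldots,y_{i,2j}).$$
This map is injective and preserves degrees, and its values have degree at most 1 in each variable. It turns $\partial/\partial y_i$ into $\sum_l\partial/\partial y_{i,l}$, because this operator sends $\sigma_q$ to $(2j-q+1)\sigma_{q-1}$. We obtain $\theta_j$ with $\Delta_j=J(j,k,r)$, where $r=\dim\mathcal A_j$ and $k=2j\max\{e,1\}$. Moreover $\theta_j(\fr b)\subseteq M\otimes\Q$.

The $\Z^k$-component of $\psi_j$ therefore factors through $N/P'$, so it extends to a homomorphism $P/P'\to\Q^k$. After replacing $m$ by a multiple, the extension takes values in $\Z^k$. Lemma \ref{induce} ii) gives a homomorphism from $P$ to the metabelian group $M^F\rtimes(\Z^k\times F)$. This group contains $J(j,k,r|F|)$ with finite index, so it has quadratic Dehn function. Let $L$ be the product of these groups over $j$, and conclude by (\ref{dominate}).
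\end{proof}

\section{Proofs of the main results}

\noindent{\sl Proof of Theorem \ref{mainA}.} The distance $d$ was constructed in Notation \ref{setup}. Since $h$ and $\ell$ are subadditive, $h(g)+\ell(g)\lec\|g\|_\Gamma$. The opposite inequality is Theorem \ref{upper}.\hfill$\square$

\bigskip

\noindent{\sl Proof of Theorem \ref{mainB}.} Assume i). Take the rational representation and the embedding $\Psi_1:G\to L_1$ of Proposition \ref{first}. For this representation, Proposition \ref{quotient} gives a virtually polycyclic quotient $\pi:G\to P$ with
\begin{equation}\label{both}
\|g\|_G\lec h(g)+\|\pi(g)\|_P\lec\|\Psi_1(g)\|_{L_1}+\|\pi(g)\|_P.
\end{equation}
So $(\Psi_1,\pi)$ is an undistorted embedding in the constructible group $L_1\times P$. If $G$ is solvable or metabelian, then so is $P$, and $L_1$ can be chosen so as well.

Condition ii) implies iii) because constructible virtually solvable groups are finitely presented and lie in $\MM$. If $G$ is undistorted in a finitely presented $L\in\MM$, then the planar images of $L$ are polycyclic by Proposition \ref{sol}. Those of $G$ are then polycyclic by Proposition \ref{heredity}.\hfill$\square$

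\bigskip

\noindent{\sl Proof of Theorem \ref{mainC}.} Assume i). Now (\ref{both}) holds with $P$ virtually nilpotent. Take $\Psi_2:P\to L_2$ as in Proposition \ref{second}. Then $(\Psi_1,\Psi_2\pi)$ is an undistorted embedding of $G$ in $L_1\times L_2$. Both factors are constructible and have quadratic Dehn function, so the same is true of their product. The last assertion of the theorem follows from the last assertions of Propositions \ref{first} and \ref{second}, since a finitely generated solvable virtually nilpotent group is polycyclic.

Again ii) implies iii). If $G$ is undistorted in a group $L$ as in iii), then the planar images of $L$ are virtually abelian by Proposition \ref{sol}. So are those of $G$, by Proposition \ref{heredity}.\hfill$\square$

\bigskip

\noindent{\sl Proof of Theorem \ref{mainD}.} Let $P$ be finitely generated and nilpotent of class $c$. Take $\Psi:P\to L$ as in Proposition \ref{second}, with $L$ of class at most $c$. The kernel of $\Psi$ is finite, so it injects into a finite quotient $F$ of $P$. Then $P\to L\times F$ is the required embedding.\hfill$\square$

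\bigskip

\noindent{\sl Proof of Corollary \ref{mainE}.} Let $\chi\neq1$ be a unitary weight and $\C_\chi$ the corresponding module. Since $G$ acts on $G'\otimes\C$ by commuting operators, there is a non-zero equivariant homomorphism $G'\to\C_\chi$. As $G/G'$ is abelian and $\chi\neq1$, we have $H^2(G/G',\C_\chi)=0$. By the five-term exact sequence, the homomorphism extends to a cocycle $G\to\C_\chi$. So $G$ has a non-abelian planar image with rotation group $\chi(G)$.

Conversely, let $G_0$ have finite index in $G$, and let $\varphi:G_0\to\Isom^+(\C)$ have non-abelian image and rotation part $\chi_0$. Then $\C_{\chi_0}$ is a quotient of the $G_0$-submodule $G_0'\otimes\C$ of $G'\otimes\C$. So $\chi_0$ is the restriction of a weight of $G$. This weight is unitary because $G_0$ has finite index.

By Lemma \ref{planar}, the conditions on weights in i) and ii) are therefore equivalent to condition i) of Theorem \ref{mainB} and of Theorem \ref{mainC} respectively. The metabelian cases of these theorems give the result.\hfill$\square$

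\end{document}
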